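\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}

\newcommand{\pfbegin}{{\em Proof:}\;}
\newcommand{\pfend}{\hfill$\Box$\medskip}
\newcommand{\ra}{\rightarrow}
\newcommand{\iso}{\stackrel{\sim}{\ra}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gys}{Gys}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\semis}{\mathrm{ss}}
\newcommand{\Fsemis}{F\text{-}\mathrm{ss}}
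\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}

\title[Local-global compatibility via the Iwahori--Hecke algebra]{Compatibility of local and global Langlands correspondences via the Iwahori--Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 14pt

\begin{abstract}
We give a simpler proof of the theorem of Taylor and Yoshida that local-global compatibility, monodromy included, holds for a regular algebraic, conjugate self-dual cuspidal representation of $GL_n$ over a CM field which has a square integrable component. Their conditional result at the places above $l$ follows from the same argument. We use no Igusa varieties and do not compute the cohomology of any stratum. Instead we show that the terms of the weight spectral sequence are induced modules for the Iwahori--Hecke algebra, and that those beyond the middle degree have no extensions with a tempered module.
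\end{abstract}

\maketitle

\section*{Introduction}

Fix an imaginary CM field $L$, a prime $l$ and an isomorphism $\imath:\Q_l^{ac}\iso\C$. Let $\Pi$ be a cuspidal automorphic representation of $GL_n(\A_L)$ which is regular algebraic, is conjugate self-dual, and has a square integrable component at a finite place. Harris and Taylor \cite{ht} construct from $\Pi$ a semisimple $l$-adic representation $R_l(\Pi)$ of $\Gal(L^{ac}/L)$. They show that every finite component $\Pi_v$ is tempered, and that for $v\nmid l$ the local Langlands correspondence $\rec$ gives the semisimplification of $R_l(\Pi)$ at $v$. The monodromy operator was determined by Taylor and Yoshida \cite{ty}, and our purpose is to give a simpler proof of their result.

\begin{ithm}
For every finite place $v\nmid l$, the Frobenius semisimple Weil--Deligne representation of $R_l(\Pi)$ at $v$ is $\rec\bigl(\Pi_v^\vee|\det|^{\frac{1-n}{2}}\bigr)$.
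\end{ithm}

\begin{icor}
$R_l(\Pi)$ is irreducible as soon as $\Pi$ is square integrable at one finite place prime to $l$.
\end{icor}

The full statement, with the conditional case $v|l$, is theorem \ref{mt}.

Here is the argument for trivial coefficients. We must prove the weight-monodromy conjecture for the $\Pi$-part of the cohomology of a unitary Shimura variety of dimension $n-1$ with Iwahori level. Its special fibre is a union of smooth divisors $Y_1,\dots,Y_n$ over a field with $q$ elements. Write $Y_S$ for their intersections. The required property of the monodromy operator is obvious on the $E_1$-page of the weight spectral sequence, and the problem is to pass to $E_2$. The Iwahori--Hecke algebra acts on $E_1$, and we show that $\bigoplus_{\#S=s}H^a(Y_S)$ is induced from $H^a(Y_{\{1,\dots,s\}})$. On the latter space a certain Hecke operator $\sigma_s$ is Frobenius up to sign, so its eigenvalues have size $q^{a/2}$. On a tempered module the eigenvalues of $\sigma_s$ have size at most $q^{(n-s)/2}$. Hence the terms of $E_1$ beyond the middle degree have no $\Ext$ groups with a tempered module, and a diagram chase of a few lines finishes the proof.

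Taylor and Yoshida instead prove that the spectral sequence degenerates at $E_1$ on the $\Pi$-part. They compare the open strata with Igusa varieties, apply the formula \cite[theorem V.5.4]{ht} obtained by counting points on these, and evaluate it using the classification of tempered representations and their Jacquet modules. Caraiani \cite{c1,c2} extends this method so as to remove the square integrability hypothesis and, building on \cite{blggt}, to treat $v|l$ unconditionally. Boyer \cite{b2,b3} determines the whole monodromy filtration of the vanishing cycles, again with the help of Igusa varieties. These proofs give information about the strata which ours does not. In return, the only local property of $\Pi$ entering our proof of purity is the bound on $\sigma_s$. Like \cite{ty}, we start from the construction of $R_l(\Pi)$ in \cite{ht}, but we need only its conclusions and the smooth integral model, and none of the point counting formulae behind it.

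Several ideas are borrowed. The reduction to purity at Iwahori level, the determinant argument of lemma \ref{det}, the deduction of proposition \ref{ss}, and the local parameters of lemma \ref{model} come from \cite{ty}; we prove everything of this that we use. That the cohomology of Newton strata is parabolically induced is Boyer's observation \cite{b1}. The identity between $\sigma_s$ and Frobenius is a congruence relation of Eichler--Shimura type (compare \cite{dhkz}). Extension groups of representations were brought to the weight-monodromy conjecture by Dat \cite{d1,d2}, who identifies the monodromy of the Drinfeld and Lubin--Tate towers with explicit extension classes (see also \cite{mi}). We use only a vanishing statement.

\section{The main theorem}

We identify $\Q_l^{ac}$ with $\C$ by $\imath$ and follow the normalisations of \cite{ht}. Let $K/\Q_p$ be finite, with ring of integers $\CO$, uniformiser $\varpi$ and residue field $k$ of order $q$. We write $\WD$ for the exact tensor functor from $l$-adic representations of $\Gal(K^{ac}/K)$, assumed de Rham if $l=p$, to Weil--Deligne representations $(V,r,N)$. For a representation $R$ of the Galois group of a number field, $\WD_v(R)$ means $\WD$ of its restriction at the place $v$. The superscripts $\Fsemis$ and $\semis$ denote Frobenius semisimplification and semisimplification. The latter forgets $N$.

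For $b\in\R$ let $V_b\subset V$ be the sum of the generalised eigenspaces of a geometric Frobenius lift for the eigenvalues of absolute value $q^{b/2}$. The functor $V\mapsto V_b$ is exact and $NV_b\subset V_{b-2}$. We call $V$ {\em pure of weight $d$} if $V=\bigoplus_{h\in\Z}V_{d+h}$ and $N^h:V_{d+h}\ra V_{d-h}$ is bijective for all $h>0$. Purity is unchanged by Frobenius semisimplification, by finite extension of $K$ and, apart from the weight, by twisting.

The hypothesis made in \cite{ty} at places above $l$ is the following.

\begin{conj}\label{il}
Let $X/K$ be smooth, proper and equidimensional, let $\Gamma\in CH^{\dim X}(X\times X)$ and let $\sigma$ be an element of the Weil group $W_K$. Then
\[ \sum_j(-1)^j\tr\bigl(\sigma\Gamma^*\,\big|\,\WD(H^j(X_{K^{ac}},\Q_l^{ac}))\bigr) \]
is a rational number, and is the same for all primes $l$, including $l=p$.
\end{conj}

Let $L$ and $\Pi$ be as in the introduction. Thus $\Pi\circ c\cong\Pi^\vee$, where $c$ is complex conjugation, $\Pi_\infty$ has the infinitesimal character of an algebraic representation, and $\Pi_x$ is square integrable for some finite $x$. The words `square integrable' and `tempered' allow a twist by a character. By \cite[theorems C and VII.1.9]{ht}, $\Pi_v$ is tempered for all finite $v$, the representation $R_l(\Pi)$ is de Rham above $l$, and for $v\nmid l$
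\begin{equation}\label{htss}
\WD_v(R_l(\Pi))^\semis\cong\rec\bigl(\Pi_v^\vee|\det|^{\frac{1-n}{2}}\bigr)^\semis .
\end{equation}

\begin{thm}\label{mt}
Let $v$ be a finite place of $L$. If $v|l$, assume conjecture \ref{il}. Then
\[ \WD_v(R_l(\Pi))^{\Fsemis}\cong\rec\bigl(\Pi_v^\vee|\det|^{\frac{1-n}{2}}\bigr). \]
\end{thm}

The right hand side is indecomposable when $\Pi_v$ is square integrable, and $R_l(\Pi)$ is semisimple. This gives:

\begin{cor}
$R_l(\Pi)$ is irreducible if $\Pi_v$ is square integrable for some finite $v\nmid l$, or if conjecture \ref{il} holds.
\end{cor}

For $n=1$ everything follows from class field theory, so we assume $n\geq2$. We shall prove the next two statements.

\begin{thm}\label{pure}
$\WD_v(R_l(\Pi))$ is pure for every finite place $v$.
\end{thm}

\begin{prop}\label{ss}
Conjecture \ref{il} implies that (\ref{htss}) also holds for $v|l$.
\end{prop}

They imply theorem \ref{mt}. Indeed, the parameter of a tempered representation is a sum of indecomposable pieces centred at one common weight, and so is pure. Moreover a pure Frobenius semisimple $V$ is determined by $V^\semis$. Its weight $d$ is read off from $\det V$, and
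\[ V=\bigoplus_{0\leq j\leq h}N^jP_h,\qquad P_h=\ker\bigl(N^{h+1}|V_{d+h}\bigr), \]
where $V_{d+h}=P_h\oplus NV_{d+h+2}$ and $N$ is injective on $V_{d+h+2}$. So $V^\semis$ determines each $P_h$.

It will be enough to prove half of the purity condition.

\begin{lem}\label{det}
Let $F$ be a number field, $w$ a finite place, and $H$ a Galois subrepresentation of $H^d(X_{F^{ac}},\Q_l^{ac})$ with $X/F$ smooth and projective. Suppose that $V=\WD_w(H)$ has integral weights and that $N^h:V_{d+h}\ra V_{d-h}$ is surjective for all $h>0$. Then $\WD_w(R)$ is pure of weight $d$ for every subquotient $R$ of $H$.
\end{lem}

\pfbegin
The character $\det R$ is de Rham above $l$, so it comes from an algebraic Hecke character \cite[chapter III]{se}. The absolute value of a Hecke character is a power of the idele norm, so $\det R$ has the same weight at all finite places. At a place of good reduction this weight is $d\dim R$. Writing $V'=\WD_w(R)$, we get
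\[ \sum_{h>0}h\,(\dim V'_{d+h}-\dim V'_{d-h})=0. \]
If $R$ is a quotient of $H$, each $N^h:V'_{d+h}\ra V'_{d-h}$ is surjective. No term of the sum is then negative, so all vanish and $V'$ is pure. A general subquotient is the kernel of a surjection between two quotients, and so is pure too.
\pfend

\section{Shimura varieties}

Here we recall how $R_l(\Pi)$ is realised in cohomology, and prove proposition \ref{ss}. Let $v$ lie above the rational prime $p$.

\begin{lem}\label{field}
Given a finite Galois extension $K/L_v$, there is a field $F=EF^+$, obtained from $L$ by a tower of cyclic extensions, with the following properties.
\begin{itemize}
\item $E$ is imaginary quadratic, $p=uu^c$ splits in $E$, and $F^+$ is totally real of even degree.
\item There is a place $w$ above $u$ and $v$ with $F_w\cong K$.
\item There is a place $z\neq w,w^c$ above $x$, whose residue characteristic splits in $E$, with $F_z=L_x$.
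\end{itemize}
\end{lem}

\pfbegin
Choose $E$, and a real quadratic field $E'\not\subset LE$, in both of which the rational primes below $v$ and $x$ split. In $L_1=LEE'$ pick places above $v$ and $x$ which lie over distinct places $v_1$ and $x_1$ of the maximal totally real subfield $L_1^+$. Take for $F^+$ a totally real soluble Galois extension of $L_1^+$ which has completion $K$ above $v_1$ and is split above $x_1$ \cite[lemma 4.1.2]{cht}.
\pfend

The base change $\Pi_F$ of \cite{ac} is square integrable at $z$, hence cuspidal, and satisfies our hypotheses. By the Chebotarev theorem $R_l(\Pi_F)$ is the restriction of $R_l(\Pi)$.

Let $B/F$ be a central algebra of degree $n$ which is a division algebra at $z$ and $z^c$ and is split elsewhere. Let $G/\Q$ be the unitary similitude group formed from $B$ in \cite[I.7]{ht}, with multiplier $\nu$ and with signature $(1,n-1)$ at one real place of $F^+$ and $(0,n)$ at the others. Then
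\[ G(\Q_p)=\Q_p^\times\times GL_n(K)\times\prod_{w'|u,\ w'\neq w}(B_{w'}^{\mathrm{op}})^\times . \]
We use levels $U=U^p\times\Z_p^\times\times U_w\times\prod U_{w'}$, where $U^p$ is sufficiently small, $U_w\subset GL_n(\CO)$, and the $U_{w'}$ are principal congruence subgroups. The Shimura variety $M_U/F$ of \cite[III.1]{ht} is smooth and projective of dimension $n-1$. It classifies polarised abelian varieties with $B$-action and level structure, up to isogeny. We fix a $U$-stable adelic lattice in $B$, equal to a maximal order at $p$ as in \cite[III.4]{ht}. This singles out a universal abelian scheme $\CA/M_U$. Let $X_U$ be its $m$-fold fibre power, for an $m\geq0$ to be chosen, and put
\[ d=n-1+m. \]

An element of $G(\A^\infty)$ which carries the lattice to one containing it acts on the tower of the $\CA$ by an isogeny. Let $\Sigma\ni p$ be a finite set of primes outside which $U$ is hyperspecial and the lattice is self-dual. Let $\T$ be the commutative $\C$-algebra spanned by the double cosets of such elements away from $\Sigma$. It acts on $X_U$ by correspondences, and inverting scalars in $\T$ gives the whole spherical Hecke algebra away from $\Sigma$.

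Write $\CL_\xi$ for the sheaf attached to an irreducible algebraic representation $\xi$ of $G$. The space $H^j(M,\CL_\xi)=\varinjlim_U H^j(M_{U,F^{ac}},\CL_\xi)$ is a semisimple $G(\A^\infty)$-module. We quote the following from \cite[VI.2 and VII.1]{ht}; see in particular VI.2.1, VI.2.7, VI.2.9 and VI.2.10 there. There are a representation $\xi$, an algebraic Hecke character $\psi$ of $E$, and an irreducible representation $\pi$ of $G(\A^\infty)$, all over $\C$ and independent of $(l,\imath)$, such that:
\begin{itemize}
\item $\pi$ occurs in $H^{n-1}(M,\CL_\xi)$ and has base change $(\psi,\Pi_F)$. The group $\Z_p^\times$ acts trivially on $\pi$, and $\pi_w\cong\Pi_{F,w}$.
\item If $\pi'$ occurs in some $H^j(M,\CL_{\xi'})$ and agrees with $\pi$ at almost all primes, then $j=n-1$ and $\pi'_p\cong\pi_p$. The semisimplification of the Galois representation on its multiplicity space is a multiple of $R_l(\Pi_F)\otimes R_l(\psi)$.
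\end{itemize}
We may twist $\xi$ by a power of $\nu$, since this only changes $\pi$ by a power of $|\nu|$ and $\psi$ by a power of the norm. So we may choose $m$ such that $\xi$ occurs in the $m$-th tensor power of the dual of the standard representation. Given $U_w$ with $\Pi_{F,w}^{U_w}\neq0$, choose the rest of $U$ so that $\pi^U\neq0$. Let $\gm\subset\T$ be the maximal ideal defined by $\pi$, and put
\[ H=H^d(X_{U,F^{ac}},\Q_l^{ac})_\gm . \]

\begin{lem}\label{coh}
We have $H^j(X_{U,F^{ac}},\Q_l^{ac})_\gm=0$ for $j\neq d$, and
\[ H=H^{n-1}(M_{U,F^{ac}},R^m\mathrm{pr}_*\Q_l^{ac})_\gm, \]
where $\mathrm{pr}:X_U\ra M_U$ is the projection. As a module for the Hecke algebra at $p$, the space $H$ is a multiple of $\pi_p^{U_p}$. As a Galois module, $H^\semis$ is a non-zero multiple of $R_l(\Pi_F)\otimes R_l(\psi)$.
\end{lem}

\pfbegin
Each $R^j\mathrm{pr}_*\Q_l^{ac}$ is a sum of sheaves $\CL_{\xi'}$, and $\CL_\xi$ is among them for $j=m$. Multiplication by an integer $a>1$ which is sufficiently close to $1$ at the primes of $\Sigma$ is an element of $\T$, and acts on $R^j\mathrm{pr}_*\Q_l^{ac}$ by $a^j$. So only the row $j=m$ of the Leray spectral sequence survives localisation at $\gm$. Apply the quoted results to that row.
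\pfend

{\em Proof of proposition \ref{ss}:}\;
Take $K=L_v$. Choose $l'\neq p$ and $\imath':\Q_{l'}^{ac}\iso\C$, and let $H'$ be the $l'$-adic analogue of $H$. Some $\epsilon\in\T$ projects $H^*(X_U(\C),\C)$ onto its localisation at $\gm$, and it does the same in both \'etale cohomologies. It is a linear combination of algebraic correspondences. By conjecture \ref{il} and lemma \ref{coh}, every $\sigma\in W_K$ therefore has the same trace on $\WD_w(H)$ as on $\WD_w(H')$. Cancel the common multiplicity and the character $\psi$. Then $\WD_v(R_l(\Pi))^\semis\cong\WD_v(R_{l'}(\Pi))^\semis$, and (\ref{htss}) applies to the latter.
\pfend

\section{Integral models for parahoric level structure}

From now on we choose $K$ so that $\rec(\Pi_v)$ is trivial on its inertia group. Then $\Pi_{F,w}$ has an Iwahori fixed vector. Let $e_1,\dots,e_n$ be the standard basis of $K^n$, put $e_{j+n}=\varpi^{-1}e_j$, and let $\Lambda_j$ be the lattice spanned by $e_{j+1},\dots,e_{j+n}$. We take for $U_w$ the stabiliser $\Iw$ of the chain $(\Lambda_j)$.

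At level $GL_n(\CO)$ the Shimura variety has a smooth projective model $M_0/\CO$, given by the same moduli problem \cite[III.4]{ht}. Over it, $\CA[u^\infty]$ is the product of $\CG^n$ with an \'etale group, and $\CA[(u^c)^\infty]$ is its Cartier dual. Here $\CG$ is a Barsotti--Tate $\CO$-module of height $n$. Where $p$ is nilpotent, $\CG$ is one dimensional and {\em strict}, meaning that $\CO$ acts on $\Lie\CG$ through the structure map. The completion of $M_0$ at a $k^{ac}$-point is the universal strict deformation space of $\CG$ \cite[lemma III.4.1]{ht}. We write $\Fr:\CG\ra\CG^{(q)}$ for the $q$-Frobenius isogeny in characteristic $p$.

Let $J$ be $\{1,\dots,n\}$, or this set with one index $i<n$ removed. Flags $(\CK_j)_{j\in J}$ of finite locally free $\CO$-stable subgroups of $\CG[\varpi]$, with $\CK_j$ of order $q^j$, are represented by a projective $M_0$-scheme. Let $M_J$ be the scheme theoretic closure of its generic fibre. This generic fibre is the Shimura variety whose level at $w$ is the stabiliser of the $\Lambda_j$ with $j\in J$. Putting $\CG_0=\CG$ and $\CG_j=\CG/\CK_j$, we get a cycle of isogenies
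\[ \CG_0\ra\cdots\ra\CG_n\cong\CG_0 \]
with composite $\varpi$. For $j\in J$, {\em step $j$} is the isogeny with target $\CG_j$. Let $D_j$ be the subscheme of the special fibre on which step $j$ is zero on Lie algebras.

\begin{lem}\label{model}
$M_J$ is finite over $M_0$ and regular. Its special fibre is the reduced normal crossings divisor $\sum_{j\in J}D_j$, and each $D_j$ is smooth.
\end{lem}

\pfbegin
Over $k^{ac}$, a subgroup of $\CG[\varpi]$ is the product of an \'etale subgroup and a connected one, and the latter is determined by its order. So $M_J\ra M_0$ is quasi-finite, hence finite.

Let $R$ be the completed strict local ring of $M_J$ at a $k^{ac}$-point. It is $\CO$-flat of dimension $n$. In suitable bases, step $j$ acts on Lie algebras by an element $t_j\in R$, with $\prod_jt_j=\varpi$. The $t_j$ are not zero divisors, so every $\CG_j$ is strict. Let $S$ be the non-empty set of $j$ with $t_j\in\gm_R$, and put $R'=R/(\gm_R^2,\ t_j:j\in S)$. It suffices to show that the maximal ideal of $R'$ is generated by $n-\#S$ elements, for then the $t_j$ with $j\in S$ are part of a regular system of parameters of $R$.

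Over any quotient of $R'$, an isogeny of one dimensional strict $\CO$-modules which is zero on Lie algebras factors through $\Fr$. Indeed, choose formal coordinates on which $\mu_{q-1}\subset\CO^\times$ acts linearly. Only exponents congruent to $1$ modulo $q-1$ then occur in the power series of the isogeny, so the first exponent after $1$ is $q$.

If there is a step of degree $q^2$, split it in two over $R'$. Do this through $\Fr$ if its index is in $S$, and through a line in its \'etale kernel if not. We now have $n$ steps of degree $q$, of which $\#S$ are known to be $\Fr$. The target of such a step is a constant deformation, because the $q$-th power map of $R'$ factors through $k^{ac}$. Start at one of these targets and go once round the cycle. Suppose that the source of the next step is constant. If that step is one of the $\#S$, it is constant. Otherwise it becomes constant after we divide the ring by one element of its maximal ideal:
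\begin{itemize}
\item If the step is not \'etale, divide by its derivative. It becomes $\Fr$.
\item If it is \'etale, a generator of its kernel differs from a constant section by a point of the formal group. Divide by the coordinate of that point.
\end{itemize}
After $n-\#S$ divisions, $\CG$ and its flag are constant. By the deformation property of $M_0$, the resulting quotient of $R$ is $k^{ac}$.
\pfend

Write $M$ for the model with the full flag, and $M'$ for the model omitting a given index $i$. Let $X$ and $X'$ be the $m$-fold fibre powers of $\CA$ over them. These are projective and strictly semistable over $\CO$, and $\T$ acts on them by finite \'etale correspondences. Let $Y_j\subset X$ and $Y'_j\subset X'$ be the inverse images of the $D_j$, and set $Y_S=\bigcap_{j\in S}Y_j$, and likewise $Y'_S$.

Forgetting $\CK_i$ gives a map $f=f_i:X\ra X'$ of degree $q+1$. It is finite, and flat because both schemes are regular. Let $\varphi:\{1,\dots,n\}\ra\{1,\dots,n\}-\{i\}$ send $i$ to $i+1$ and fix the other indices. Since step $i+1$ of $M'$ is the composite of steps $i$ and $i+1$ of $M$, we have an equality of divisors
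\begin{equation}\label{div}
f^*Y'_{j'}=\sum_{\varphi(j)=j'}Y_j .
\end{equation}
If $\varphi$ is injective on $S$, then $f$ induces a finite map $f_S:Y_S\ra Y'_{\varphi(S)}$ between smooth varieties of the same dimension. It is therefore flat.

\begin{lem}\label{tau}
Suppose that $i\in S$ and $i+1\notin S$, so that $S^+=\varphi(S)$ is $S$ with $i$ replaced by $i+1$. Then $f_S$ is an isomorphism and $f_{S^+}$ is bijective on $k^{ac}$-points. The map
\[ \tau_i=f_S^{-1}\circ f_{S^+}:Y_{S^+}\ra Y_S \]
replaces $\CG_i$ by $\CG_{i-1}^{(q)}$ and changes nothing else.
\end{lem}

\pfbegin
Take a $k^{ac}$-point of $Y'_{S^+}$, and let $\CK$ be the kernel of $\CG_{i-1}\ra\CG_{i+1}$. It is not \'etale. If $\CK$ is connected, the fibre of $f$ is a single point, which lies on $Y_i\cap Y_{i+1}$. Otherwise, as happens on a dense open set, $\CK$ has two submodules of order $q$, one connected and one \'etale. Lift the point to characteristic $0$. Of the $q+1$ lines in the generic fibre of $\CK$, one specialises to the connected submodule and $q$ to the \'etale one. So the fibre of $f$ consists of a point of $Y_S$ of multiplicity $1$ and a point of $Y_{S^+}$ of multiplicity $q$. Thus both maps are bijective, and $f_S$ is finite and birational onto a smooth variety. The description of $\tau_i$ follows, since $Y_i$ is where step $i$ is $\Fr$.
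\pfend

Next we rotate the cycle. Let $\CK=\CK_1^n\subset\CA[u^\infty]$, and let $\CK^\perp$ be its annihilator in the $u^c$-part of $\CA[q]$. Give $\CA/(\CK\oplus\CK^\perp)$ the polarisation which pulls back to $q$ times that of $\CA$, the induced level structures, and the chain $\CG_1\ra\cdots\ra\CG_{n+1}$, where $\CG_{n+1}=\CG/\varpi^{-1}\CK_1$. This defines a map $M\ra M$, and the quotient isogeny lifts it to a map $\rho:X\ra X$. With indices modulo $n$, we have $\rho^{-1}(Y_j)=Y_{j+1}$. Over $Y_1$ the group $\CK\oplus\CK^\perp$ is the kernel of the $q$-Frobenius of $\CA$, because that kernel is its own annihilator in $\CA[q]$ and has $u$-part $\CK$.

Let $GL_n(K)$ act through the homomorphism $g\mapsto(q^{\operatorname{val}\det g},g,1)\in G(\Q_p)$. On the generic fibre $\rho$ is then the action of the matrix $\varrho:e_j\mapsto e_{j+1}$.

\begin{lem}\label{rho}
The map $\rho$ is finite and surjective, and the eigenvalues of $\rho^*$ on $H$ have absolute value $q^{m/2}$.
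\end{lem}

\pfbegin
The matrix $\varrho^n$ is scalar, and the centre $Z$ of $G$ has finite class number. So some power $\varrho^a$ lies in $Z(\Q)U$. Then $\rho^a$ is the identity on $M$, and acts on $\CA$ by an element $\alpha\in F$ with $\alpha\alpha^c=q^a$. This gives the first claim. The eigenvalues of $\alpha$ on $R^m\mathrm{pr}_*\Q_l^{ac}$ are products of $m$ conjugates of $\alpha$, so the second follows from lemma \ref{coh}.
\pfend

\section{The cohomology of the $Y_S$ as a Hecke module}

For a smooth projective $Y/k$, let $H^a(Y)$ be its geometric $l$-adic cohomology if $l\neq p$, and its crystalline cohomology with scalars extended to $\Q_l^{ac}$ if $l=p$. In both cases this is a Weil cohomology (see \cite{gm} for $l=p$), and the eigenvalues of the $q$-Frobenius on $H^a(Y)$ have absolute value $q^{a/2}$ \cite{de,km}. For $1\leq s\leq n$ put
\[ A_s^a=\bigoplus_{\#S=s}H^a(Y_S). \]
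Let $\res:A_s^a\ra A_{s+1}^a$ and $\Gys:A_s^a\ra A_{s-1}^{a+2}$ be the alternating sums of the restriction maps and of the Gysin maps, with the \v{C}ech signs.

We recall the weight spectral sequence. It is due to Rapoport and Zink \cite{rz,sa} for $l\neq p$, and to Mokrane \cite{mo,na} for $l=p$, where we combine it with Tsuji's comparison theorem \cite{ts}. Its row of weight $b$ is the bounded complex $C_b$ with
\[ C_b^j=\bigoplus_{\substack{0\leq t<s\\ j+1-s+2t=b}}A_s^{j+1-s}(-t). \]
The differential has components $\pm\res$, from $(s,t)$ to $(s+1,t)$, and $\pm\Gys$, from $(s,t)$ to $(s-1,t-1)$. A map $N:C_b\ra C_{b-2}$ is given, up to sign, by the identity from $(s,t)$ to $(s,t-1)$, and by zero if $t=0$. The spectral sequence degenerates at $E_2$ by weights. So the cohomology of $X$ has integral weights, and
\begin{equation}\label{abut}
H^j(C_b)\cong\WD\bigl(H^j(X_{K^{ac}},\Q_l^{ac})\bigr)_b,
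\end{equation}
compatibly with $N$. The construction is functorial for finite \'etale maps, so (\ref{abut}) is $\T$-equivariant. For $h\geq 0$, both $C^d_{d+h}$ and $C^d_{d-h}$ are the sum of the $A_s^{d+1-s}$ over the $s>h$ with $s-h$ odd, so
\begin{equation}\label{obvious}
N^h:C^d_{d+h}\iso C^d_{d-h}.
\end{equation}

Let $\CH$ be the Hecke algebra of $GL_n(K)$ with respect to $\Iw$. Write $T_i$ for the double coset of the transposition $(i\ \,i+1)$, and $\rho$ for that of $\varrho$. Then $\CH$ is obtained from the subalgebra generated by $T_1,\dots,T_{n-1},\rho$ by inverting the central element $\rho^n$. On the generic fibre $T_i=f_i^*f_{i*}-1$.

We copy these formulae on $A_s^a$. Let $f^*$ and $f_*$ be the sums of the $f_S^*$ and of the $f_{S*}$ over those $S$ on which $\varphi$ is injective, and put $T_i=f_i^*f_{i*}-1$. Let $\rho$ act by the pull-back $H^a(Y_S)\ra H^a(Y_{S+1})$, multiplied by the reordering sign $(-1)^{s-1}$ if $n\in S$. For $l\neq p$, Saito \cite[\S2.3]{sa} shows that the weight spectral sequence is functorial for pull-back and push-forward along maps of proper strictly semistable schemes, and that these are the maps induced on $E_1$. Thus (\ref{abut}) is compatible with the $T_i$ and $\rho$ when $l\neq p$. We shall not need this when $l=p$.

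\begin{lem}\label{act}
These operators make $A_s^a$ an $\CH$-module, and they commute with $\res$, $\Gys$ and $\T$.
\end{lem}

\pfbegin
The map $f^*$ commutes with $\res$, the two contributions to a set containing $i$ and $i+1$ having opposite signs. It commutes with $\Gys$ by (\ref{div}) and flat base change. The statements for $f_*$ are the Poincar\'e duals of these. The same reasons apply to $\rho$, and all the maps commute with the correspondences away from $p$. The action of $\rho$ is injective by lemma \ref{rho}, hence bijective.

It remains to lift the relations from characteristic $0$. Let $P$ be a non-commutative polynomial over $\Q$ in the $T_i$ and $\rho$ which vanishes in $\CH$. For $0\leq s\leq n$, let $\CF_s$ be the space of all $\Q$-valued functions on $\coprod_{\#S=s}Y_S(k^{ac})$, where $Y_\emptyset$ is the whole special fibre. Our formulae define $T_i$, $\rho$ and $\res$ on these spaces, push-forward being the sum over a fibre with multiplicities. By (\ref{div}) the $T_i$ and $\rho$ again commute with $\res$. We show by induction that $P\CF_s=0$.

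The reduction map $X(K^{ac})\ra X(k^{ac})$ is surjective, and the multiplicity of a point in a fibre of $f$ is the number of its lifts in a lifted fibre. So $\CF_0$ embeds equivariantly in the functions on $X(K^{ac})$. There $T_i$ and $\rho$ are the usual Hecke correspondences, and so $P\CF_0=0$.

Suppose that $P\CF_{s-1}=0$. Let $\Omega\subset\coprod_{\#S=s}Y_S$ be the dense open set of points lying on exactly $s$ of the $Y_j$. It is the locus where the connected part of $\CG$ has height $s$, so our correspondences preserve it. Each of its points lies on just one $Y_S$ with $\#S=s$, so every element of $\CF_s$ agrees on $\Omega$ with an element of $\res\CF_{s-1}$. Hence every function in $P\CF_s$ vanishes on $\Omega$. Now $P$ acts, both on $\CF_s$ and on $A_s^a$, through a single cycle on the square of $\coprod_{\#S=s}Y_S$. This cycle is a linear combination of images of schemes finite and flat over the first factor. Such a cycle is determined by its fibres over a dense open set, and we have just seen that those over $\Omega$ are zero. So the cycle is zero, and $P$ kills $\CF_s$ and $A_s^a$.
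\pfend

For $1\leq s\leq n$ define
\[ \sigma_s=\rho\,T_{n-1}T_{n-2}\cdots T_s\in\CH, \]
so that $\sigma_n=\rho$. Up to scalars, the Bernstein elements of $\CH$ are $\theta_1=\sigma_1$ and $\theta_{i+1}=T_i^{-1}\theta_iT_i^{-1}$. We have $\theta_n^{-1}=\rho^{-1}T_1\cdots T_{n-1}$ and $\theta_1\cdots\theta_s=\sigma_s^s$. The latter is the double coset of $\diag(\varpi^{-1}1_s,1_{n-s})$, which has length $s(n-s)$. Let $\CH_s$ be the subalgebra generated by all the $\theta_j^{\pm1}$ and the $T_i$ with $i\neq s$. By Bernstein's presentation \cite[\S3]{lu}, $\sigma_s^s$ is central in $\CH_s$, and $\CH=\bigoplus_\gamma T_\gamma\CH_s$ is free over $\CH_s$. Here $\gamma$ runs over the shortest representatives of the cosets in $\mathfrak{S}_n/(\mathfrak{S}_s\times\mathfrak{S}_{n-s})$.

The next proposition is the heart of the proof.

\begin{prop}\label{ext}
Let $Q$ be a finite dimensional $\CH$-module on which $\sigma_s$ has no eigenvalue of absolute value $q^{a/2}$. Then $\Ext_\CH^j(A_s^a,Q)=0$ for all $j\geq0$.
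\end{prop}

\pfbegin
For $y\in H^a(Y_S)$, the definition of $T_i$ and lemma \ref{tau} give
\[
\begin{array}{ll}
T_iy=-y & \text{if } i,\ i+1\in S,\\
T_iy\in H^a(Y_S) & \text{if } i,\ i+1\notin S,\\
T_iy=\tau_i^*y\in H^a(Y_{S^+}) & \text{if } i\in S,\ i+1\notin S.
\end{array}
\]
The map $\tau_i^*$ is an isomorphism, because $\tau_i$ is finite and bijective, and so is invertible up to a power of Frobenius. Put $S_0=\{1,\dots,s\}$ and $W=H^a(Y_{S_0})$.

{\em On $W$ the operator $\sigma_s$ is Frobenius, up to sign.} The product $T_{n-1}\cdots T_s$ moves the index $s$ to $n$, and $\rho$ then brings $\{1,\dots,s-1,n\}$ back to $S_0$. So $\sigma_s$ acts on $W$ by $\pm(\tau_s\circ\cdots\circ\tau_{n-1}\circ\rho)^*$. Follow a point of $Y_{S_0}$ through this composite. The map $\rho$ applies the Frobenius isogeny to the abelian variety, its level structures and its $m$ marked points, and puts $\CG_{j+1}$ in position $j$ of the chain. For $j<s$ we have $\CG_{j+1}=\CG_j^{(q)}$ already. The maps $\tau_{n-1},\dots,\tau_s$ then put $\CG_j^{(q)}$ in position $j$ for $j=n-1,\dots,s$ in turn. So the composite is the $q$-Frobenius of $Y_{S_0}$.

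{\em The space $W$ is an $\CH_s$-module.} It is stable under the $T_i$ with $i\neq s$, and so under $\theta_1=\sigma_sT_{s-1}\cdots T_1$. If $s<n$, the product $T_1\cdots T_{n-1}$ moves $S_0$ to $\{2,\dots,s+1\}$, so $W$ is also stable under $\theta_n^{-1}$. Since $W$ is finite dimensional, it is stable under the inverses of these elements. Together they generate $\CH_s$.

{\em The module $A_s^a$ is induced from $W$.} Each letter in a reduced word for a shortest representative $\gamma$ moves one index of the current set up by one, into a vacant position. So $T_\gamma$ maps $W$ isomorphically onto $H^a(Y_{\gamma S_0})$, and $A_s^a=\CH\otimes_{\CH_s}W$.

It follows that $\Ext^j_\CH(A_s^a,Q)=\Ext^j_{\CH_s}(W,Q)$. The central element $\sigma_s^s$ of $\CH_s$ has eigenvalues of absolute value $q^{sa/2}$ on $W$, and no such eigenvalue on $Q$. So these groups vanish.
\pfend

We now localise at $\gm$, and write $C_b$ for the localised complex, which is a direct summand of the original one. By lemma \ref{act} it is a complex of $\CH$-modules and $N$ is $\CH$-linear. By lemma \ref{coh} and (\ref{abut}) it is exact outside degree $d$, and $H^d(C_b)=V_b$, where $V=\WD_w(H)$. In this way $V$ becomes an $\CH$-module.

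\begin{lem}\label{bound}
The eigenvalues of $\sigma_s$ on $V$ have absolute value at most $q^{(d+1-s)/2}$.
\end{lem}

\pfbegin
Suppose that $l\neq p$. Then we may compute on $H$ with its usual Hecke action. By lemma \ref{coh}, $H$ is a multiple of the $\Iw$-invariants of an unramified twist of $\Pi_{F,w}$. Twist further so as to divide $\rho$ by $q^{m/2}$. By lemma \ref{rho} we obtain a tempered representation with unitary central character. On this, Casselman's criterion bounds the eigenvalues $\lambda$ of $\sigma_s^s$ by $q^{s(n-s)/2}$. Explicitly, the case $s=n$ is clear. For $s<n$, an eigenvector has a matrix coefficient equal to $(\lambda q^{-s(n-s)})^j$ on the double coset $\sigma_s^{sj}$, which has volume $q^{js(n-s)}$, and matrix coefficients are $L^{2+\varepsilon}$ modulo the centre for every $\varepsilon>0$. Undoing the twist gives the bound $q^{(n-s+m)/2}$ for $\sigma_s$, as required.

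Suppose that $l=p$, and choose $l'\neq p$ and $\imath'$. Take $\epsilon\in\T$ which projects all the $A_s^a$ onto their localisations at $\gm$, for both $l$ and $l'$. For either prime and any $j\geq0$, taking Euler characteristics gives
\[ (-1)^d\tr(\sigma_s^j\,|\,V)=\sum_{s'=1}^n(-1)^{s'-1}s'\sum_a(-1)^a\tr(\sigma_s^j\epsilon\,|\,A^a_{s'}). \]
By the Lefschetz formula the inner sums are linear combinations of intersection numbers, which do not depend on the cohomology theory. So $\sigma_s$ has the same eigenvalues for $l$ as for $l'$.
\pfend

\begin{prop}\label{surj}
$N^h:V_{d+h}\ra V_{d-h}$ is surjective for every $h>0$.
\end{prop}

\pfbegin
Let $Q$ be the cokernel, and let $Z_b\subset C_b^d$ be the submodule of cocycles. For $j>d$, the module $C_b^j$ is a direct summand of a sum of modules $A_s^a$ with $a>d+1-s$. By lemma \ref{bound} and proposition \ref{ext}, $\Ext^*_\CH(C_b^j,Q)=0$ for these $j$. The finite exact sequence
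\[ 0\ra Z_b\ra C_b^d\ra C_b^{d+1}\ra C_b^{d+2}\ra\cdots \]
therefore shows that restriction $\Hom_\CH(C_b^d,Q)\ra\Hom_\CH(Z_b,Q)$ is bijective. By (\ref{obvious}), composition with $N^h$ is then a bijection
\[ \Hom_\CH(Z_{d-h},Q)\iso\Hom_\CH(Z_{d+h},Q). \]
It sends the natural surjection $Z_{d-h}\ra Q$ to zero. Hence $Q=0$.
\pfend

{\em Proof of theorem \ref{pure}:}\;
By proposition \ref{surj} and lemma \ref{det}, every irreducible constituent of $H$ is pure of weight $d$ at $w$. By lemma \ref{coh}, $R_l(\Pi_F)\otimes R_l(\psi)$ is a direct sum of such constituents. So $\WD_w(R_l(\Pi_F))$ is pure. This is the restriction of $\WD_v(R_l(\Pi))$ to $W_K$, and therefore $\WD_v(R_l(\Pi))$ is pure. Theorem \ref{mt} is now proved as well.
\pfend

\end{document}
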